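# A short proof of averaging and Gaussian fluctuations for slow–fast systems with small fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourguin, Gailus and Spiliopoulos proved an $L^p$ averaging rate and a functional central limit theorem for slow–fast systems perturbed by small fractional Brownian noise. We give an elementary proof of both theorems. Apart from the ergodicity of the fast diffusion, its main tools are Taylor's formula, Gronwall's inequality and the variance formula for Wiener integrals. It uses no Malliavin calculus, stochastic sewing or exponential moments. It also removes the strong recurrence condition and the restrictions on the time horizon and the order of the moments.

## 1. The theorem

Fix $T>0$ and $H\in(1/2,1)$. For $\epsilon,\eta\in(0,1]$ consider

$$
dX_t=c(X_t,Y_t)\,dt+\sqrt\epsilon\,\sigma(Y_t)\,dW^H_t,\qquad
dY_t=\frac1\eta f(Y_t)\,dt+\frac1{\sqrt\eta}\tau(Y_t)\,dB_t,
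$$

started at a fixed $(x_0,y_0)\in\mathbb R^m\times\mathbb R^n$. Here $B$ is a Brownian motion, and $W^H$ is a fractional Brownian motion independent of $(B,Y)$. We suppress the dependence of $X$ and $Y$ on the parameters.

Put $\langle y\rangle=(1+|y|^2)^{1/2}$ and $a=\tau\tau^T$. We assume the following.

**(A)** The function $c$ is $C^2$ in $x$ and locally Hölder in $y$, and $\sigma$ is Borel. For some $K,q>0$ and $r\in[0,1)$,

$$
|c(x,y)|\le K(1+|x|^r)\langle y\rangle^q,\qquad
|\nabla_xc(x,y)|+|\nabla_x^2c(x,y)|+|\sigma(y)|\le K\langle y\rangle^q .
$$

**(B)** The functions $f$ and $a$ are locally Lipschitz, $a$ is bounded and uniformly positive definite, and $y\cdot f(y)\to-\infty$ as $|y|\to\infty$.

Let $L=f\cdot\nabla_y+\frac12a:\nabla_y^2$, with semigroup $P_t$ and invariant probability measure $\mu$. Set

$$
\bar c(x)=\mu(c(x,\cdot)),\qquad \tilde c=c-\bar c,\qquad \bar\sigma=\mu(\sigma),\qquad
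\bar X_t=x_0+\int_0^t\bar c(\bar X_s)\,ds .
$$

Let $\Phi(x,\cdot)$ be the solution of $L\Phi=-\tilde c$ with polynomial growth and $\mu$-mean zero. Put

$$
\Sigma(x)=\Big(\int(\nabla_y\Phi\,\tau)(\nabla_y\Phi\,\tau)^T(x,y)\,\mu(dy)\Big)^{1/2}.
$$

**Theorem.** *Assume (A) and (B).*

*(i) For every $p\in(0,\infty)$ there is a constant $C$ such that, for all $\epsilon,\eta\in(0,1]$,*

$$
E\sup_{t\le T}|X_t-\bar X_t|^p\le C(\epsilon^{p/2}+\eta^{p/2}).
$$

*(ii) Let $\epsilon,\eta\to0$ with $\sqrt{\eta/\epsilon}\to\lambda\in[0,\infty)$. Then $(X-\bar X)/\sqrt\epsilon$ converges in law in $C([0,T];\mathbb R^m)$ to the solution of*

$$
\theta_t=\int_0^t\nabla\bar c(\bar X_s)\theta_s\,ds+\lambda\int_0^t\Sigma(\bar X_s)\,d\tilde B_s+\bar\sigma\tilde W^H_t,
$$

*where $\tilde B$ is a Brownian motion and $\tilde W^H$ is an independent fractional Brownian motion of index $H$.*

### Previous results

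The two main theorems of Bourguin, Gailus and Spiliopoulos [1, Theorems 1 and 2] are (i) and (ii) under stronger hypotheses. Their Conditions 1 and 2 imply (A) and (B). They further require, for large $|y|$ and some $\beta\ge2$, that $y\cdot f(y)\le-\alpha|y|^\beta$ and $\|\nabla_xc(x,y)\|\le\gamma|y|^\beta$, with

$$
p_*:=\frac{2\alpha}{T\beta\gamma\sup\|\tau\|^2}>1 .
$$

They obtain (i) for $p<p_*$.

Two related works allow $\sigma$ to depend on $x$, but assume bounded slow coefficients and so do not contain these theorems. Hairer and Li [7] prove averaging in probability by stochastic sewing. Yang and Xu [12] obtain a fluctuation theorem for a fully coupled model with $\eta=\epsilon$, using Poisson equations, stochastic sewing and a mixed Itô formula. I know of no proof of the theorems of [1], in their generality, other than the original one.

### What is new

The proof in [1] applies an Itô formula to $\Phi(X_t,Y_t)$. This creates a fractional integral whose integrand depends on $W^H$. To control it, the authors use a maximal inequality for divergence integrals, bounds on the Malliavin derivative of $X$, exponential moments of $Y$, and bounds on derivatives of $\Phi$. Their proof of (ii) also uses a martingale limit theorem and an adaptation of results of [7].

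None of these is needed here. We average only along the deterministic path $\bar X$, so that integral never appears. Three observations then suffice.

1. A single Taylor identity gives both the moment bounds and the central limit theorem for the oscillating drift.
2. Given $Y$, the noise term is Gaussian, so a variance computation averages it.
3. The random Gronwall exponent is within $O(\sqrt\eta)$ of a constant. Together with a crude bound on $X$, this replaces exponential moments.

The resulting statement is also stronger. For example, take $f(y)=-y$, $\tau=\sqrt2$ and $\sigma=1$. For $c=y^2\sin x$, the results of [1] cover only $T<1/2$ and $p<1/(2T)$. For $c=y^4\sin x$ they do not apply. The theorem above covers both drifts for all $T$ and $p$. We bypass the auxiliary ergodic theorem of [1], and we do not discuss the variant model in its Section 5.

Freezing the slow variable along $\bar X$ and comparing with the linearised equation is Khasminskii's method for random ODEs [8]; see also [5, Chapter 7]. The moment estimate in Lemma 1 is a continuous-time form of an argument of Rio [11] and Dedecker and Doukhan [3]. Conditional Wiener integrals are also the starting point of [7].

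## 2. Standard facts

Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $Z^*=\sup_{t\le T}|Z_t|$. Constants, and statements that a family is bounded or tight, are uniform in $\epsilon$ and $\eta$. Limits are taken along an arbitrary sequence of parameters.

### Ergodicity of the fast diffusion

For $k>2$, assumption (B) gives a closed ball $O_k$ and a constant $b_k$ such that

$$
L\langle y\rangle^k=k\langle y\rangle^{k-2}\Big(y\cdot f+\tfrac12\operatorname{tr}a+\tfrac{k-2}2\,\frac{y^Tay}{\langle y\rangle^2}\Big)\le-\langle y\rangle^{k-2}+b_k1_{O_k}. \tag{1}
$$

In particular, the diffusion does not explode. By ellipticity, the diffusion killed on leaving a ball has a continuous positive transition density. Hence for each closed ball $O$ there is $\delta>0$ with $P_1(y,dz)\ge\delta1_O(z)\,dz$ for $y\in O$. Thus balls are petite and $P_1$ is irreducible.

For such a diffusion we use the following Lyapunov criterion of Douc, Fort and Guillin [4, Proposition 3.9 and Theorems 3.10–3.11, arXiv numbering].

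> Suppose that $V\ge1$ is $C^2$ and $LV\le-V^\nu+b1_O$, with $\nu\in(0,1)$ and $O$ a closed ball. Then there is a unique invariant probability measure $\mu$, and $\mu(V^\nu)<\infty$. Moreover, uniformly over Borel $h$ with $|h|\le V^{\nu/2}$,
> $$|P_th(y)-\mu(h)|\le CV(y)(1+t)^{-\nu/(2-2\nu)}.$$

Take $V=\langle y\rangle^k$ and $\nu=1-2/k$ with $k$ large. Then $\mu$ has all moments, and for each $j$ there are $C,k$ such that

$$
|P_th(y)-\mu(h)|\le C\langle y\rangle^k(1+t)^{-2}\qquad\text{whenever }|h|\le\langle\cdot\rangle^j. \tag{2}
$$

Under the stronger recurrence assumed in [1], estimate (2) also follows from the usual exponential ergodic theorem [9, Theorem 6.1].

By (2), $Y_t$ is bounded in every $L^p$, uniformly in $t$. By (A), $\bar c$ has the bounded continuous derivative $\mu(\nabla_xc)$. So $\bar X$ is well defined and Lipschitz on $[0,T]$.

We also use the classical formulas

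$$
\Phi(x,\cdot)=\int_0^\infty P_t\tilde c(x,\cdot)\,dt,\qquad
|\Sigma(x)v|^2=2\mu\big((v\cdot\tilde c(x,\cdot))\,(v\cdot\Phi(x,\cdot))\big)\quad(v\in\mathbb R^m). \tag{3}
$$

They serve only to express the limiting covariance in the notation of [1]. Since $f$ has no growth bound, we verify them in the appendix.

### The fractional integral

For deterministic matrix-valued $g\in L^2[0,T]$, the Wiener integral of $g$ is a centred Gaussian vector with

$$
E\Big|\int_s^tg_u\,dW^H_u\Big|^2=H(2H-1)\int_s^t\!\!\int_s^t(g_u:g_w)\,|u-w|^{2H-2}\,du\,dw, \tag{4}
$$

where the colon is the Frobenius product. Conditionally on $Y$, the process

$$
N_t=\int_0^t\sigma(Y_s)\,dW^H_s
$$

is such an integral. This agrees with the symmetric pathwise integral used in [1]. Indeed, the symmetric approximations are Wiener integrals of moving averages of $\sigma(Y)1_{[0,t]}$. These averages converge in $L^2[0,T]$, and (4) is at most $C\|g\|_{L^2}^2$.

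Lemma 4 gives a continuous version of $N$. The slow equation is then, path by path, an ODE for $X-\sqrt\epsilon N$ with a globally Lipschitz vector field. It therefore has a unique solution.

### Kolmogorov's criterion

Suppose a family of processes satisfies $Z_0=0$ and $\|Z_t-Z_s\|_p\le C_p|t-s|^{1/2}$ for all even $p$. Then the processes have continuous versions, these are tight in $C[0,T]$, and $Z^*$ is bounded in every $L^p$. For the basic facts on tightness used below, see [2].

## 3. Oscillating integrals

Call a Borel function $h(s,y)$ on $[0,T]\times\mathbb R^n$ *centred* if $|h(s,y)|\le C\langle y\rangle^j$ for some $C,j$, and $\mu(h(s,\cdot))=0$ for every $s$. Write $h_s=h(s,Y_s)$, and let $(\mathcal F_s)$ be the filtration of $Y$. The Markov property and (2) give, for every $p\ge1$,

$$
\big\|E[h_u\mid\mathcal F_s]\big\|_p\le C_p\Big(1+\frac{u-s}\eta\Big)^{-2},\qquad s\le u. \tag{5}
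$$

The first two lemmas are stated for scalars and are applied componentwise.

**Lemma 1.** *Let $h$ be centred and $S_t=\eta^{-1/2}\int_0^th_s\,ds$. Then $S$ is tight in $C[0,T]$, and $S^*$ is bounded in every $L^p$.*

*Proof.* By (5), the variables

$$
D_{s,t}=\frac1\eta\int_s^tE[h_u\mid\mathcal F_s]\,du
$$

are bounded in every $L^p$, uniformly in $s\le t$.

Fix $b\le t$, and let $g\in C^2(\mathbb R)$ have a second derivative of polynomial growth. The absolutely continuous function

$$
s\longmapsto g(S_s-S_b)+g'(S_s-S_b)(S_t-S_s)
$$

has derivative $g''(S_s-S_b)\,\eta^{-1/2}h_s\,(S_t-S_s)$ almost everywhere. Integrate over $[b,t]$, take expectations, and condition the integrand on $\mathcal F_s$. This gives the Taylor identity

$$
Eg(S_t-S_b)=g(0)+g'(0)E(S_t-S_b)+\int_b^tE\big[g''(S_s-S_b)\,h_sD_{s,t}\big]\,ds. \tag{6}
$$

Take $g(z)=z^p$ with $p\ge2$ even. Let $M=\sup_{b\le s\le t}\|S_s-S_b\|_p$, which is finite for each $\eta$. Apply (6) at each endpoint in $[b,t]$, and use Hölder's inequality with the $L^p$ bounds on $h_s$ and $D$. The result is

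$$
M^p\le C_p(t-b)M^{p-2}.
$$

Hence $\|S_t-S_b\|_p\le C_p(t-b)^{1/2}$, and Kolmogorov's criterion applies. ∎

**Lemma 2.** *Let $h$ be centred, and let $\xi$ be a tight family of continuous processes, which may depend on $Y$ in any way. Then, as $\eta\to0$,*

$$
\sup_{t\le T}\Big|\int_0^th_s\xi_s\,ds\Big|\to0\quad\text{in probability}.
$$

*Proof.* Divide $[0,T]$ into $J$ equal intervals, and on each one replace $\xi$ by its value at the left endpoint. With $S$ as in Lemma 1, the supremum is at most

$$
2J\sqrt\eta\,S^*\xi^*+\sup_{|s-u|\le T/J}|\xi_s-\xi_u|\int_0^T|h_s|\,ds .
$$

For fixed $J$, the first term tends to zero in probability. The last integral is bounded in $L^1$. So, by tightness of $\xi$, the second term tends to zero in probability as $J\to\infty$, uniformly over the family. ∎

**Lemma 3.** *As $\eta\to0$,*

$$
F_t:=\eta^{-1/2}\int_0^t\tilde c(\bar X_s,Y_s)\,ds\quad\text{converges in law in }C([0,T];\mathbb R^m)\text{ to}\quad G_t:=\int_0^t\Sigma(\bar X_s)\,d\tilde B_s .
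$$

*Proof.* Lemma 1 gives tightness. To identify the finite-dimensional laws, fix a right-continuous step function $v:[0,T]\to\mathbb R^m$. Put

$$
h(s,y)=v_s\cdot\tilde c(\bar X_s,y),\qquad
\varphi(s,\cdot)=\int_0^\infty P_wh(s,\cdot)\,dw,\qquad
\kappa_s=\mu\big(h(s,\cdot)\varphi(s,\cdot)\big).
$$

The function $h$ is centred. By (2), $\kappa$ is bounded and $h\varphi-\kappa$ is centred. By (3), $\kappa_s=\frac12|\Sigma(\bar X_s)v_s|^2$.

Let $S$ and $D$ be as in Lemma 1, so that $S_t=\int_0^tv_s\cdot dF_s$. Put $\psi_\eta(t)=Ee^{iS_t}$. Since $ES_t=\sqrt\eta\,ED_{0,t}$, identity (6) with $g(z)=e^{iz}$ gives

$$
\psi_\eta(t)=1+O(\sqrt\eta)-\int_0^tE\big[e^{iS_s}h_sD_{s,t}\big]\,ds. \tag{7}
$$

We make two replacements in this integral.

*Replacing $D_{s,t}$ by $\varphi_s=\varphi(s,Y_s)$.* For fixed $s<t$, the Markov property gives

$$
D_{s,t}-\varphi_s=\int_0^\infty\Big[1_{\{\eta w\le t-s\}}P_wh(s+\eta w,\cdot)-P_wh(s,\cdot)\Big](Y_s)\,dw .
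$$

By (2), the $L^2$ norm of the integrand is at most $C(1+w)^{-2}$. It tends to zero for each $w$, because $|h(s+\eta w,y)-h(s,y)|\le C\eta w\langle y\rangle^q$ once $v$ is constant on $[s,s+\eta w]$. Thus $\|D_{s,t}-\varphi_s\|_2$ is uniformly bounded and tends to zero. By dominated convergence, the replacement changes (7) by $o(1)$.

*Replacing $h_s\varphi_s$ by $\kappa_s$.* The family $e^{iS}$ is tight. By Lemma 2, $\int_0^te^{iS_s}(h_s\varphi_s-\kappa_s)\,ds\to0$ in probability. This integral is bounded in $L^2$, so its expectation also tends to zero.

We obtain

$$
\psi_\eta(t)=1-\int_0^t\kappa_s\psi_\eta(s)\,ds+\delta_\eta(t),
$$

where $\delta_\eta\to0$ pointwise. The errors $\delta_\eta$ are uniformly bounded, since $|\psi_\eta|\le1$. Gronwall's inequality gives

$$
\Big|\psi_\eta(T)-\exp\Big(-\int_0^T\kappa_s\,ds\Big)\Big|\le|\delta_\eta(T)|+C\int_0^T|\delta_\eta(s)|\,ds\to0 .
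$$

In other words, $E\exp(i\int_0^Tv\cdot dF)\to E\exp(i\int_0^Tv\cdot dG)$. As $v$ is arbitrary, the finite-dimensional laws converge. ∎

**Lemma 4.** *The process $N$ has a continuous version, $N^*$ is bounded in every $L^p$, and $(N-\bar\sigma W^H)^*\to0$ in probability as $\eta\to0$.*

*Proof.* Put $h=\sigma-\bar\sigma$ and $R_t=N_t-\bar\sigma W_t^H=\int_0^th_u\,dW^H_u$. Given $Y$, the increments of $R$ are centred Gaussian. So (4) and Minkowski's inequality give, for $p\ge2$,

$$
\|R_t-R_s\|_p^2\le C_p\int_s^t\!\!\int_s^t\|h_u\|_p\|h_w\|_p\,|u-w|^{2H-2}\,du\,dw\le C_p|t-s|^{2H}.
$$

Kolmogorov's criterion therefore applies to $R$, as it does to $W^H$. This proves the first two claims and the tightness of $R$.

For $u<w$, conditioning on $\mathcal F_u$ and using (5) bounds $|E[h_u:h_w]|$ by $C(1+(w-u)/\eta)^{-2}$. Hence, by (4),

$$
E|R_t|^2\le C\int_0^T\!\!\int_0^T\Big(1+\frac{|u-w|}\eta\Big)^{-2}|u-w|^{2H-2}\,du\,dw .
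$$

Since $H>1/2$, this tends to zero by dominated convergence. Together with tightness, this shows that $R^*\to0$ in probability. ∎

## 4. Proof of the theorem

Put $Z=X-\bar X$ and $U=\sqrt\eta\,F+\sqrt\epsilon\,N$. Adding and subtracting $c(\bar X_s,Y_s)$ gives

$$
Z_t=\int_0^tA_sZ_s\,ds+U_t,\qquad A_s=\int_0^1\nabla_xc(\bar X_s+uZ_s,Y_s)\,du. \tag{8}
$$

Define

$$
\Lambda=K\int_0^T\langle Y_s\rangle^q\,ds,\qquad\bar\Lambda=KT\mu(\langle\cdot\rangle^q).
$$

Then $\int_0^T|A_s|\,ds\le\Lambda$. Lemmas 1 and 4 give, for every $p\ge1$,

$$
\|U^*\|_p\le C_p(\sqrt\eta+\sqrt\epsilon),\qquad\|\Lambda-\bar\Lambda\|_p\le C_p\sqrt\eta. \tag{9}
$$

### Part (i)

We start with a crude bound. By (A) and Young's inequality,

$$
X^*\le|x_0|+N^*+\Lambda+\Lambda(X^*)^r\le|x_0|+N^*+\Lambda+rX^*+(1-r)\Lambda^{1/(1-r)} .
$$

Since $r<1$ and $X^*$ is finite, we can absorb $rX^*$ on the left. Thus $X^*$, and hence $Z^*$, is bounded in every $L^p$.

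Gronwall's inequality applied to (8) gives $Z^*\le e^\Lambda U^*$. Either $\Lambda\le\bar\Lambda+1$ or $|\Lambda-\bar\Lambda|>1$, and in both cases

$$
Z^*\le e^{\bar\Lambda+1}U^*+|\Lambda-\bar\Lambda|\,Z^* .
$$

For $p\ge1$, the Cauchy–Schwarz inequality, (9) and the crude bound yield

$$
\|Z^*\|_p\le e^{\bar\Lambda+1}\|U^*\|_p+\|\Lambda-\bar\Lambda\|_{2p}\|Z^*\|_{2p}\le C_p(\sqrt\eta+\sqrt\epsilon).
$$

The case $p<1$ follows from Jensen's inequality. ∎

### Part (ii)

Put $\bar A_s=\nabla\bar c(\bar X_s)$. For a continuous path $w$, let $\Gamma w$ be the solution $z$ of

$$
z_t=\int_0^t\bar A_sz_s\,ds+w_t .
$$

By Gronwall's inequality, $\Gamma$ is a continuous linear map on $C([0,T];\mathbb R^m)$.

The process $F$ is a function of $Y$, so it is independent of $W^H$. Lemmas 3 and 4 therefore give

$$
U/\sqrt\epsilon=\sqrt{\eta/\epsilon}\,F+N\ \Longrightarrow\ \lambda G+\bar\sigma\tilde W^H,
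$$

with $G$ and $\tilde W^H$ independent. Consequently $\zeta:=\Gamma(U/\sqrt\epsilon)$ converges in law to $\theta$. In particular, $\zeta$ is tight.

It remains to show that $\Delta=Z/\sqrt\epsilon-\zeta$ tends to zero. By (8),

$$
\Delta_t=\int_0^tA_s\Delta_s\,ds+\int_0^t(A_s-\bar A_s)\zeta_s\,ds .
$$

The bound on $\nabla_x^2c$ gives

$$
|A_s-\bar A_s-\nabla_x\tilde c(\bar X_s,Y_s)|=|A_s-\nabla_xc(\bar X_s,Y_s)|\le K\langle Y_s\rangle^qZ^* .
$$

So Gronwall's inequality yields

$$
\Delta^*\le e^\Lambda\Big(\Lambda Z^*\zeta^*+\sup_{t\le T}\Big|\int_0^t\nabla_x\tilde c(\bar X_s,Y_s)\,\zeta_s\,ds\Big|\Big).
$$

Here $\Lambda$ and $\zeta^*$ are bounded in probability, and $Z^*\to0$ in probability by (i). The function $\nabla_x\tilde c(\bar X_s,y)$ is centred, so the supremum tends to zero in probability by Lemma 2. Hence $\Delta^*\to0$ in probability, and $Z/\sqrt\epsilon$ converges in law to $\theta$. ∎

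## Appendix. The formulas (3)

The argument is standard; compare Pardoux and Veretennikov [10]. Here $Y$ denotes the diffusion with $\eta=1$, started at $y$. Fix $x$ and $v$, and put $h=v\cdot\tilde c(x,\cdot)$ and $\varphi=\int_0^\infty P_th\,dt$. By (2), $\varphi$ has polynomial growth and $\mu(\varphi)=0$.

**The function $\varphi$ solves $L\varphi=-h$.** Each $P_th$ is continuous, by the Feller property and the locally uniform moment bounds. The integral defining $\varphi$ converges locally uniformly, so $\varphi$ is continuous. By the Markov property, $\varphi(Y_t)+\int_0^th(Y_s)\,ds$ is a martingale.

On an open ball $O$, the operator $L$ is uniformly elliptic with Hölder coefficients, and $h$ is Hölder. So there is $g\in C^2(O)\cap C(\bar O)$ with $Lg=-h$ in $O$ and $g=\varphi$ on $\partial O$ [6, Theorem 6.13]. For $y\in O$, let $\rho$ be the exit time from $O$, which is almost surely finite. Then $(\varphi-g)(Y_{t\wedge\rho})$ is a bounded martingale with limit zero. Thus $\varphi=g$ in $O$. It follows that $\varphi\in C^2$ and $L\varphi=-h$.

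**Dynkin's formula.** If $g\in C^2(\mathbb R^n)$, and both $g$ and the negative part of $Lg$ have polynomial growth, then

$$
P_tg-g=\int_0^tP_sLg\,ds. \tag{10}
$$

To see this, apply Itô's formula up to the exit time $\rho_j$ from the ball of radius $j$, and take expectations. By (1), $E\langle Y_{t\wedge\rho_j}\rangle^k\le\langle y\rangle^k+b_kt$ for all $k>2$. Hence the variables $g(Y_{t\wedge\rho_j})$ are uniformly integrable. Now let $j\to\infty$, using monotone convergence for the positive and negative parts of $Lg$.

**Uniqueness.** Let $g$ be any $C^2$ solution of $Lg=-h$ with polynomial growth and $\mu(g)=0$. Letting $t\to\infty$ in (10) and using (2) gives $g=\varphi$. So $\Phi$ is well defined, and the first formula in (3) holds.

**The covariance.** We have $L(\varphi^2)=|\tau^T\nabla\varphi|^2-2h\varphi$, so (10) applies to $g=\varphi^2$. Integrating (10) against the invariant measure $\mu$ gives

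$$
\mu(|\tau^T\nabla\varphi|^2)=2\mu(h\varphi)<\infty .
$$

Since $\varphi=v\cdot\Phi(x,\cdot)$, this shows that $\Sigma(x)$ is well defined and proves the second formula in (3). ∎
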